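\documentclass[fleqn,reqno,11pt]{article}
\usepackage[margin=1.2in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{The efficiency of the first Dirichlet eigenfunction has a convex maximizer in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The efficiency of a domain is the mean value of its first Dirichlet eigenfunction divided by its maximum. Della Pietra proved that it has a maximizer among planar convex sets and asked about higher dimensions. We prove that a maximizer exists in every dimension and that every maximizer has $C^1$ boundary. On collapsing convex sets the eigenfunction splits into ground states of lower dimensional Schr\"odinger operators with convex potentials. This identifies the largest possible limit of the efficiency along collapsing sequences, and we construct convex sets whose efficiency is strictly larger. We also prove that the ball is a strict local maximizer for the Hausdorff distance, in every dimension.
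\end{abstract}

\section{Introduction}

Let $\CC_N$ be the class of nonempty, bounded, convex open subsets of $\R^N$. For $\Omega\in\CC_N$, with diameter $D_\Omega$ and inradius $R_\Omega$, let $u$ be the positive solution of
\[
-\Delta u=\lambda_1(\Omega)u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\de\Omega,\qquad \max_\Omega u=1 .
\]
We are interested in the \emph{efficiency} of $\Omega$, which is invariant under similarities, and in its supremum:
\[
E(\Omega)=\frac1{|\Omega|}\int_\Omega u\,dx,\qquad E_N=\sup_{\Omega\in\CC_N}E(\Omega).
\]

The classical estimate is due to Payne and Stakgold \cite{PS}: $E_N\le E_1=2/\pi$. There is no positive lower bound for $E$ on convex sets when $N\ge2$ \cite{BDBG}, and without convexity the supremum is $1$ \cite{BBK}. The bound $2/\pi$ has recently been extended to planar domains with at most one hole, where it is optimal \cite{DP2}.

For planar convex sets, Della Pietra \cite[Theorems 4 and 5]{DP} proved that
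\begin{equation}\label{eq:DP}
D_{\Omega_n}/R_{\Omega_n}\to\infty\quad\Longrightarrow\quad\limsup_{n\to\infty}E(\Omega_n)\le\frac4{\pi^2},
\end{equation}
and, since the disk is more efficient than $4/\pi^2$, that $E_2$ is attained. The extension to $N>2$ is listed in \cite{DP} as an open problem.

There are two obstacles. First, \eqref{eq:DP} rests on the description of the eigenfunction by Grieser and Jerison \cite{GJ}, which is two dimensional. In $\R^N$ a set may collapse at several different rates, and estimates that hold up to dimensional constants, such as those of Beck \cite{Be}, do not determine the limit of $E$. Second, the limit problems are no longer one dimensional. Their optimal values are unknown, so they cannot simply be compared with the efficiency of the ball.

The aims of this paper are:
\begin{itemize}
\item to find the sharp form of \eqref{eq:DP} in $\R^N$;
\item to prove that $E_N$ is attained for every $N$, and that maximizers are of class $C^1$;
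\item to show that the ball is locally optimal.
\end{itemize}

We call $(K,V)$ a \emph{convex pair} in $\R^N$ if $K\in\CC_N$ and $V\colon K\to\R$ is convex, possibly unbounded above. Its \emph{ground state} is the positive first Dirichlet eigenfunction $u$ of $-\Delta+V$ in $K$ with $\max u=1$. We set
\[
E(K,V)=\frac1{|K|}\int_Ku\,dx,\qquad S_N=\sup\{E(K,V):(K,V)\text{ convex pair in }\R^N\}.
\]
Our results are the following.

\begin{theorem}\label{thm:limit}
Let $N\ge2$, and let $\Omega_n\in\CC_N$ satisfy $D_{\Omega_n}/R_{\Omega_n}\to\infty$. Then
\begin{equation}\label{eq:limit}
\limsup_{n\to\infty}E(\Omega_n)\le E_N^\infty:=\max_{1\le k\le N-1}E_k\,S_{N-k},
\end{equation}
and equality holds for a suitable sequence.
\end{theorem}

\begin{theorem}\label{thm:max}
For every $N\ge2$ we have $E_N^\infty<E_N$. The ratio $D_\Omega/R_\Omega$ is bounded along every maximizing sequence, and there exists $\Omega^*\in\CC_N$ such that
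\[
E(\Omega^*)=\max\{E(\Omega):\Omega\in\CC_N\}.
\]
Every maximizer $\Omega^*$ has $C^1$ boundary, and its eigenfunction satisfies $u\ge c\dist(\cdot,\de\Omega^*)$ for some $c>0$.
\end{theorem}

\begin{theorem}\label{thm:ball}
For every $N\ge2$ there is $\delta_N>0$ with the following property. If $\Omega\in\CC_N$ and $D_\Omega\le(2+\delta_N)R_\Omega$, then $E(\Omega)\le E(B_1)$, with equality only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
By \cite[Proposition 3]{DP}, $S_1=2/\pi$. Hence $E_2^\infty=4/\pi^2$ and we recover \eqref{eq:DP}. More generally, Proposition \ref{prop:collapse} below gives $\limsup E(\Omega_n)\le(2/\pi)^N$ if all the ratios between consecutive axes of the John ellipsoid of $\Omega_n$ diverge. Boxes give equality.
\end{remark}

\begin{remark}
Products show at once that $E_{k+m}\ge E_kE_m$. Theorem \ref{thm:max} gives the strict inequality, even with $S_m$ in place of $E_m$. It also shows that no polytope, cone or cylinder is a maximizer.
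\end{remark}

The paper is organized as follows. In Section \ref{sec:collapse} we prove that on collapsing sets the ground state converges, after an affine change of variables, to a product. We use no pointwise estimate: the product structure comes from the equality case of the Pr\'ekopa--Leindler inequality. In Section \ref{sec:exist} we realize an optimal product by a convex set of thickness $\eps$ and trim its edges. The gain is of order $\eps$ and exceeds all the errors, which proves Theorems \ref{thm:limit} and \ref{thm:max} without knowing $E_k$ or $S_m$. Section \ref{sec:ball} contains the proof of Theorem \ref{thm:ball}.

We do not identify the maximizers, and two questions remain open:
\begin{itemize}
\item Is the ball a global maximizer? Theorem \ref{thm:ball} supports this, but we have no proof even for $N=2$.
\item Is $S_N=E_N$ for $N\ge2$?
\end{itemize}

\section{Asymptotic behavior of the efficiency on collapsing sets}\label{sec:collapse}

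For a convex pair, $V$ is locally Lipschitz and bounded below. The operator $H=-\Delta+V$ has form domain
\[
\mathcal Q=\Big\{f\in H_0^1(K):\int_K|V|f^2<\infty\Big\},
\]
in which $C_c^\infty(K)$ is dense, and a simple first eigenvalue $\lambda(K,V)$. Functions in $H_0^1$ are always extended by zero. We recall three known facts.

\begin{itemize}
\item[(A)] (Pr\'ekopa \cite{Pr}, Brascamp--Lieb \cite[Section 6]{BL}.) Marginals of log-concave functions are log-concave. Through the Trotter formula this has the following consequences. Ground states of convex pairs are log-concave. Let $K_\xi\subset K$ be the sections of a convex open subset of $\R^N\times\R^l$, let $H_\xi$ be the operator of $(K_\xi,V)$, and let $F_\xi(z)$ be bounded and log-concave in $(z,\xi)$. Then $\langle F_\xi,e^{-tH_\xi}F_\xi\rangle_{L^2(K_\xi)}$ is log-concave in $\xi$, and $\lambda(K_\xi,V)\in\R\cup\{+\infty\}$ is convex in $\xi$.

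\item[(B)] (Equality in the Pr\'ekopa--Leindler inequality, Dubuc \cite{Du}.) Let $G'$ be convex and open. If $\Phi$ is log-concave on $G'\times\R^k$ and $\int\Phi(x,y)\,dy=1$ for every $x\in G'$, then there are a function $\Phi_0$ and an affine map $\ell$ such that $\Phi(x,\cdot)=\Phi_0(\cdot-\ell(x))$ a.e., for every $x\in G'$.

\item[(C)] A sequence of log-concave functions with values in $[0,1]$ has a subsequence converging a.e.\ to a log-concave function $U$. If $G=\operatorname{int}\{U>0\}$ is not empty, the convergence is locally uniform away from $\de G$. We take $U=0$ outside $G$.
\end{itemize}

\subsection{Splitting of the ground state}

We write the points of $\R^N$ as $z=(x,y)\in\R^m\times\R^k$, where $m\ge1$ and $k\ge0$. If $k=0$, the variable $y$ is absent.

\begin{lemma}\label{lem:split}
Let $u_n$ be the ground states of convex pairs $(K_n,V_n)$ in $\R^N$, and let $T_n\to0$ be positive diagonal $k\times k$ matrices. Suppose that the functions $U_n(x,y)=u_n(x,T_ny)$ vanish for $|y|\ge C_0$ and converge to $U$ as in {\rm(C)}, with $G\ne\emptyset$. Let $G'$ be the projection of $G$ on $\R^m$, and let $\rho(x)=\|U(x,\cdot)\|_{L^2(\R^k)}$. Then:
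\begin{itemize}
\item[\rm(a)] $\Delta\rho=W\rho$ in $G'$ for a convex function $W$, and $\rho\in H^1_{\rm loc}(\R^m)$;
\item[\rm(b)] $U(x,y)=\rho(x)\varphi(y-\ell(x))$ in $G'\times\R^k$, for a function $\varphi$ and an affine map $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We confine the problem to the cylinders $B_r(\xi)\times\R^k$, apply (A) in the parameter $\xi$, and let first $n\to\infty$ and then $r\to0$.

\textbf{Step 1: the limit $n\to\infty$.} Fix $r>0$ and put $B=B_r(\xi)\subset\R^m$. Let $H_{n,\xi}$ be the Dirichlet operator $-\Delta+V_n-\lambda(K_n,V_n)$ in $K_n\cap(B\times\R^k)$, and let $a_n(\xi)$ and $b_n(\xi)$ be its first two eigenvalues. By (A), $a_n$ is convex. We rescale $y$ by $T_n$ and write functions as $U_ng$. The quadratic form of $H_{n,\xi}$ becomes
\[
\mathcal E_n(g)=\int U_n^2\big(|\nabla_xg|^2+|T_n^{-1}\nabla_yg|^2\big)\,dz\qquad\text{on }L^2(U_n^2\,dz).
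\]
Every Lipschitz function $g=g(x)$ vanishing outside $B$ is admissible. Hence, by dominated convergence,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}a_n(\xi)\le\frac{\int\rho^2|\nabla g|^2\,dx}{\int\rho^2g^2\,dx}
\end{equation}
whenever the denominator is positive.

Now assume $\overline B\subset G'$. Let $a^r(\xi)$ and $b^r(\xi)$ be the first two eigenvalues of the quotient in \eqref{eq:upper} on $H_0^1(B)$. Let $g_n$ and $g^r$ be the positive first eigenfunctions, with $\|U_ng_n\|_2=\|\rho g^r\|_2=1$. We claim that
\begin{equation}\label{eq:conv}
a_n(\xi)\to a^r(\xi),\qquad b_n(\xi)\to b^r(\xi),\qquad U_ng_n\to Ug^r\ \text{ in }L^2(\R^N).
\end{equation}

Take any admissible $f_n$ with $\int U_n^2f_n^2+\mathcal E_n(f_n)\le C$. A subsequence converges, weakly in $H^1_{\rm loc}(G)$ and strongly in $L^2_{\rm loc}(G)$, to some $f$. Since $T_n\to0$, $f$ depends only on $x$. Moreover $f\in H_0^1(B)$ and $\int\rho^2|\nabla f|^2\le\liminf\mathcal E_n(f_n)$.

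We check that no mass is lost. Fix $z_0\in G$. The function $w_n=-\log U_n\ge0$ is convex, so $w_n(z)-w_n(z_0)\le(z-z_0)\cdot\nabla w_n(z)$. For compactly supported $g$, an integration by parts gives
\[
2\int U_n^2g^2\,(w_n-w_n(z_0))\le\int U_n^2\dive\big(g^2(z-z_0)\big)\le C\int U_n^2g^2+C\mathcal E_n(g).
\]
By density, the integral of $U_n^2f_n^2$ over $\{U_n\le\eta\}$ is at most $C/|\log\eta|$. For small fixed $\eta$ and large $n$, the sets $\{U_n>\eta\}\cap(B\times\R^k)$ are convex and uniformly bounded, and they contain a fixed ball. The Sobolev inequality holds on them with a uniform constant, so $f_n^2$ is uniformly integrable there. It follows that $U_nf_n\to Uf$ in $L^2(\R^N)$. This compactness, the admissible functions $g(x)$ and the min-max principle yield \eqref{eq:conv}. In particular $a^r$ is convex.

\textbf{Step 2: the potential is convex.} By (A), $\rho$ is log-concave. Thus $p=-\nabla\log\rho$ is locally bounded in $G'$, and we can define the distribution $W=|p|^2-\dive p$. Let $\Lambda_r$ be the first Dirichlet eigenvalue of $B_r\subset\R^m$, and let $\theta_r\ge0$ be the eigenfunction with $\|\theta_r\|_2=1$. In this step $\xi$ ranges in a compact subset of $G'$, $r$ is small, and $\theta=\theta_r(\cdot-\xi)$.

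For $h=\rho g$ and any constant vector $\bar p$,
\[
\int\rho^2|\nabla g|^2=\int|\nabla h+ph|^2=\int|\nabla h|^2+|p|^2h^2+(p-\bar p)\cdot\nabla(h^2).
\]
For $h=\theta$ this equals $\Lambda_r+(W*\theta_r^2)(\xi)$. Now let $h=\rho g^r=\theta+\zeta$. The spectral gap of the ball and the Poincar\'e inequality give
\[
\int|\nabla h|^2-\Lambda_r\ge c\|\nabla\zeta\|_2^2,\qquad
\|\nabla(h^2-\theta^2)\|_1=2\|h\nabla\zeta+\zeta\nabla\theta\|_1\le4\|\nabla\zeta\|_2 .
\]
Let $\omega_r(\xi)$ be the essential oscillation of $p$ in $B_r(\xi)$, and let $\bar p$ be its mean value there. Then
\begin{equation}\label{eq:smallr}
0\ge a^r(\xi)-\Lambda_r-(W*\theta_r^2)(\xi)\ge c\|\nabla\zeta\|_2^2-4\omega_r\|\nabla\zeta\|_2-C\omega_r\ge-C\omega_r .
\end{equation}
The functions $\omega_r$ are bounded, and they tend to zero wherever $\log\rho$ is differentiable, hence a.e. So the convex functions $a^r-\Lambda_r$ converge to $W$ as distributions. Therefore $W$ is a convex function, and $\Delta\rho=W\rho$ in $G'$.

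Inequality \eqref{eq:smallr} also shows that $\|\nabla\zeta\|_2\le C$. Since $\rho/\rho(\xi)=1+O(r)$ in $B_r(\xi)$, we have $b^r(\xi)\ge(1-Cr)\lambda_2(B_r)$. Altogether,
\begin{equation}\label{eq:three}
|a^r(\xi)-\Lambda_r|\le C,\qquad b^r(\xi)-\Lambda_r\ge c\,r^{-2},\qquad\|\rho g^r-\theta\|_2\le Cr .
\end{equation}

\textbf{Step 3: $\rho\in H^1_{\rm loc}(\R^m)$.} Fix $M>0$. By \eqref{eq:conv} and \eqref{eq:three}, $|\lim_na_n-\Lambda_r|\le C$ on a fixed ball inside $G'$. The convexity of $a_n$ then gives $\liminf_na_n(\xi)\ge\Lambda_r-C_M$ for all $|\xi|\le M+2$, with $C_M$ independent of $r$. For such $\xi$, \eqref{eq:upper} implies
\begin{equation}\label{eq:cross}
\int\rho^2\big(|\nabla g|^2-\Lambda_rg^2\big)\,dx\ge-C_M\int\rho^2g^2\,dx
\end{equation}
for every Lipschitz $g$ vanishing outside $B_r(\xi)$.

Take $X\in C_c^\infty(B_M;\R^m)$, a cutoff $\chi\in C_c^\infty(B_{M+2};[0,1])$ equal to $1$ on $B_{M+1}$, and
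\[
g_\xi(x)=\theta_r(x-\xi)\big(1+X(x)\cdot(x-\xi)\big).
\]
For affine $l$ we have $\int|\nabla(\theta_rl)|^2-\Lambda_r\theta_r^2l^2=|\nabla l|^2$. Also $\int x_i\,\de_j(\theta_r^2)=-\delta_{ij}$. Hence, for $x\in B_M$,
\[
\int\chi(\xi)\big(|\nabla g_\xi(x)|^2-\Lambda_rg_\xi(x)^2\big)\,d\xi=|X(x)|^2-\dive X(x)+O(r).
\]
For $x\notin B_M$ the left-hand side equals $\frac12(\Delta\chi*\theta_r^2)(x)$, which is bounded and has bounded support. We integrate \eqref{eq:cross} against $\chi$ and let $r\to0$. This gives
\[
\int\rho^2\big(\dive X-|X|^2\big)\,dx\le C_M'\qquad\text{for all }X\in C_c^\infty(B_M;\R^m).
\]
By homogeneity, $\int\rho^2\dive X\le C\|\rho X\|_2$. Thus $\nabla(\rho^2)=\rho Y$ in $B_M$ for some $Y\in L^2$. The functions $(\rho^2+\eta)^{1/2}$ are then bounded in $H^1(B_M)$ as $\eta\to0$, and (a) follows.

\textbf{Step 4: the product structure.} For $x\in G'$ let $\varphi_x=U(x,\cdot)/\rho(x)$. Let $\beta$ be a centered Gaussian density on $\R^k$, and for $v\in\R^k$ let $F(x,y)=\theta_r(x-\xi)\beta(y-v)$. By (A), in the rescaled variables,
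\[
I_{n,r}(\xi,v)=\big\langle F,e^{-r(H_{n,\xi}-\Lambda_r)}F\big\rangle
\]
is log-concave in $(\xi,v)$. By the spectral theorem,
\[
\Big|I_{n,r}-e^{-r(a_n-\Lambda_r)}\langle F,U_ng_n\rangle^2\Big|\le e^{-r(b_n-\Lambda_r)}\|\beta\|_2^2 .
\]
The function $x\mapsto(\beta*\varphi_x)(v)$ is continuous in $G'$, being a quotient of positive log-concave functions. So \eqref{eq:conv} and \eqref{eq:three} give
\[
\lim_{r\to0}\limsup_{n\to\infty}\big|I_{n,r}(\xi,v)-(\beta*\varphi_\xi)(v)^2\big|=0 .
\]
Therefore $(\beta*\varphi_\xi)(v)$ is log-concave on $G'\times\R^k$. Letting $\beta$ tend to the Dirac mass, we find that $\varphi_x(y)$ is log-concave in $G$, and hence in $G'\times\R^k$. Since $\int\varphi_x^2\,dy=1$ for every $x\in G'$, (B) gives (b).
\end{proof}

\subsection{The limit of the efficiency}

\begin{prop}\label{prop:collapse}
Let $(K_n,V_n)$ be convex pairs in $\R^N$ with $E(K_n,V_n)\to e>0$. Then there are positive integers $k_1,\dots,k_s$ with sum $N$, and convex pairs $(L_i,W_i)$ in $\R^{k_i}$, such that
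\begin{equation}\label{eq:product}
e\le\prod_{i=1}^sE(L_i,W_i).
\end{equation}
The $k_i$ are the sizes of the groups of comparable axes of the John ellipsoid of $K_n$, along a subsequence. In particular, $s=1$ if $D_{K_n}/R_{K_n}$ is bounded, and $s\ge2$ if this ratio tends to infinity. If $V_n=0$ for all $n$, then $W_s$ is constant.
\end{prop}

\begin{proof}
By John's theorem, after rigid motions and along a subsequence, there are matrices
\[
A_n=\operatorname{diag}(\alpha_n^1I_{k_1},\dots,\alpha_n^sI_{k_s}),\qquad\alpha_n^{i+1}/\alpha_n^i\to0,
\]
such that $B_c\subset A_n^{-1}K_n\subset B_C$. We may assume that $U_n=u_n\circ A_n$ converges to $U$ as in (C). Since $e>0$, $G$ is not empty. Also $|G|\le\liminf|A_n^{-1}K_n|$, so
\begin{equation}\label{eq:eU}
e\le\frac1{|G|}\int_GU .
\end{equation}
After a translation, $0\in G$. Write $z=(x^1,\dots,x^s)$ with $x^i\in\R^{k_i}$, and set
\[
U^i(x^i,\dots,x^s)=U(0,\dots,0,x^i,\dots,x^s).
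\]

Fix $i$ and dilate $(K_n,V_n)$ by the factor $1/\alpha_n^i$. We apply Lemma \ref{lem:split} with $x=(x^1,\dots,x^i)$, $y=(x^{i+1},\dots,x^s)$ and $T_n=\operatorname{diag}\big((\alpha_n^j/\alpha_n^i)I_{k_j}\big)_{j>i}$. The functions in that lemma are
\[
U_n\Big(\frac{\alpha_n^i}{\alpha_n^1}x^1,\dots,\frac{\alpha_n^i}{\alpha_n^{i-1}}x^{i-1},x^i,y\Big),
\]
and by (C) they converge a.e.\ to $U^i(x^i,y)$. The limit does not depend on $x^1,\dots,x^{i-1}$. We obtain functions $\rho_i$ on $\R^{k_i}$ and linear maps $\ell_i$ such that
\begin{equation}\label{eq:iter}
U^i(x^i,y)=\frac{\rho_i(x^i)}{\rho_i(0)}\,U^{i+1}(y-\ell_ix^i)\quad(i<s),\qquad U^s=\rho_s .
\end{equation}
Here $\rho_i\in H^1(\R^{k_i})$ is positive on a set $L_i\in\CC_{k_i}$ and vanishes elsewhere, so $\rho_i\in H_0^1(L_i)$. Moreover $\Delta\rho_i=W_i\rho_i$ in $L_i$, with $W_i$ convex. For Lipschitz $\chi$ with compact support in $L_i$,
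\[
\int|\nabla(\rho_i\chi)|^2+W_i\rho_i^2\chi^2=\int\rho_i^2|\nabla\chi|^2 .
\]
This shows that the form of $-\Delta+W_i$ is nonnegative. By Hardy's inequality the right-hand side tends to zero for suitable cutoffs $\chi\uparrow1$, so $\rho_i$ belongs to the form domain and has zero energy. Hence $\rho_i$ is a multiple of the ground state $v_i$ of $(L_i,W_i)$.

By \eqref{eq:iter}, after a linear change of variables with determinant one, $U=\kappa\prod_iv_i(x^i)$, where $\kappa=\sup U\le1$. Now \eqref{eq:product} follows from \eqref{eq:eU}.

Finally, let $V_n=0$. For $i=s$ the dilated functions solve $-\Delta f=(\alpha_n^s)^2\lambda_1(K_n)f$. The coefficient is bounded, because $R_{K_n}\ge c\,\alpha_n^s$. Passing to the limit, we see that $W_s$ is constant.
\end{proof}

The ground state of $(\prod L_i,\sum W_i)$ is $\prod v_i$, so the efficiency is multiplicative on products of convex pairs. Proposition \ref{prop:collapse} therefore has two consequences.
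\begin{itemize}
\item \emph{Inequality \eqref{eq:limit} holds.} Indeed, $s\ge2$, the last factor in \eqref{eq:product} is at most $E_{k_s}$, and the product of the others is at most $S_{N-k_s}$.
\item \emph{$S_N$ is attained for every $N\ge1$.} Indeed, for a maximizing sequence the product pair has efficiency at least $S_N$.
\end{itemize}

\section{Proofs of Theorems \ref{thm:limit} and \ref{thm:max}}\label{sec:exist}

In this section $(K,V)$ is a fixed convex pair in $\R^m$, $m\ge1$, with ground state $u$ and eigenvalue $\lambda$. Adding a constant, we assume $V\ge0$. We write $d_K=\dist(\cdot,\de K)$, which is concave in $K$. Constants may depend on $(K,V)$.

We shall often use the following standard estimate. If $0\le f\in H_0^1(K)$ and $-\Delta f\le\lambda f+M$ in $K$, with $M\ge0$, then the same inequality holds in $\R^m$, and
\begin{equation}\label{eq:barrier}
f\le C\,(\|f\|_1+M)\,d_K\quad\text{in }K,
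\end{equation}
where $C$ depends only on $m$ and on upper bounds for $\lambda$ and $D_K$. Indeed, the local bound for subsolutions controls $\sup f$. One then compares $f$ with a multiple of $t(D_K-t)$, where $t$ is the distance to a supporting hyperplane.

\subsection{Stability of the $L^1$ norm}

\begin{lemma}\label{lem:stab}
Let $f\in\mathcal Q$ with $f\ge0$ and $\sup f=1$, and let $\delta\ge0$. Assume that $\sigma=\Delta f-Vf+(\lambda+\delta)f$ is a nonnegative measure in $K$, and put $\kappa=\delta+\int_Kd_K\,d\sigma$. Then
\[
\int_Ku\,d\sigma=\delta\int_Kuf,\qquad\int_Kf\ge\int_Ku-C\kappa,\qquad f\le C(u+\kappa d_K).
\]
\end{lemma}

\begin{proof}
The distribution $\sigma$ belongs to the dual of $\mathcal Q$. If $\psi\in\mathcal Q$ is continuous in $\overline K$ and vanishes on $\de K$, then $\langle\sigma,\psi\rangle=\int\psi\,d\sigma$, as one sees by approximating $\psi_\pm$ with $(\psi_\pm-t)_+$. The choice $\psi=u$ gives the first identity.

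Write $f=au+h$ with $h\perp u$. Then $0\le a\le C$ and $(H-\lambda)h=\delta f-\sigma$. Let $\psi\perp u$ solve $(H-\lambda)\psi=F$, where $F$ is the projection of $\operatorname{sign}h$ on $u^\perp$. Since $\lambda$ is simple and isolated, $\|\psi\|_2\le C$. Kato's inequality gives $-\Delta|\psi|\le\lambda|\psi|+C$, so $|\psi|\le Cd_K$ by \eqref{eq:barrier}. Hence
\[
\|h\|_1=\int_KFh=\delta\int_Kf\psi-\int_K\psi\,d\sigma\le C\kappa .
\]
Since $\sigma\ge0$, Kato's inequality also gives $-\Delta h_+\le\lambda h_++\delta$. Thus $h\le C\kappa d_K$ by \eqref{eq:barrier}, which proves the last assertion. It also yields $1=\sup f\le a+C\kappa$. Therefore $\int f\ge a\int u-\|h\|_1\ge\int u-C\kappa$.
\end{proof}

\begin{lemma}\label{lem:cut}
Fix a ball $B$ with $\overline B\subset K$. Let $K'\in\CC_m$ with $B\subset K'\subset K$, and let $u'$ and $\lambda'$ be the ground state and the eigenvalue of $(K',V)$. Then Lemma \ref{lem:stab} applies to $f=u'$ and $\delta=\lambda'-\lambda$. The measure $\sigma$ is concentrated on $K\cap\de K'$, and
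\[
\lambda'-\lambda\le C\int_Kd_K\,d\sigma\le C\,|K\setminus K'|,
\]
with constants independent of $K'$.
\end{lemma}

\begin{proof}
We have $\lambda'\le\lambda(B,V)$, so $u'\le Cd_{K'}$ in $K'$ by \eqref{eq:barrier}. Kato's inequality for $(u'-t)_+$, with $t\downarrow0$, gives $\sigma\ge0$. Clearly $\sigma=0$ away from $\de K'$.

The maximum point of $u'$ is at distance at least $c$ from $\de K'$. By interior estimates $u'\ge1/2$ on a ball of fixed radius around it, so $\int uu'\ge c$. Since $u\le Cd_K$, the identity in Lemma \ref{lem:stab} gives the first inequality.

Let $x\in K\cap\de K'$ and let $r$ be small. Testing $\sigma$ with a cutoff in $B_{2r}(x)$, and using $V\ge0$ and $u'\le Cr$ there, we get $\sigma(B_r(x))\le Cr^{m-1}$. Thus $\sigma\le C\mathcal H^{m-1}$ on $K\cap\de K'$. The projection onto $\overline{K'}$ is $1$-Lipschitz, and the image of $K\cap\{\dist(\cdot,K')=t\}$ contains $\de K'\cap\{d_K>t\}$. By the coarea formula,
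\[
\int_{\de K'}d_K\,d\mathcal H^{m-1}=\int_0^\infty\mathcal H^{m-1}(\de K'\cap\{d_K>t\})\,dt\le|K\setminus K'| . \qedhere
\]
\end{proof}

\subsection{Boundary behavior of optimal pairs}

Removing a small cap is a known way to prove the regularity of optimal convex shapes; see Bucur \cite{Bu}. Here it gives a lower bound for the ground state.

\begin{prop}\label{prop:hopf}
Assume that $E(K',V)\le E(K,V)$ for every $K'\in\CC_m$ contained in $K$. Then $u\ge c\,d_K$ in $K$ for some $c>0$. If $m\ge2$, then $\de K$ is of class $C^1$.
\end{prop}

\begin{proof}
For a unit vector $\nu$ and small $t>0$, let
\[
P_t=\Big\{x\in K:x\cdot\nu\ge\sup_{z\in K}z\cdot\nu-t\Big\},\qquad M_t=\sup_{P_t}u .
\]
The constants below do not depend on $\nu$ or $t$. We apply Lemmas \ref{lem:stab} and \ref{lem:cut} with $K'=K\setminus P_t$. They give first $\kappa\le C|P_t|\le Ct$, and then $u'\le C(M_{2t}+t^2)$ in $P_{2t}$.

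The measure $\Delta u'+\lambda'u'$ is nonnegative in $\R^m$ and dominates $\sigma$ in $K$. We test it with a cutoff depending on $x\cdot\nu$, equal to $1$ on $P_t$ and to $0$ on $K\setminus P_{2t}$. This gives $\sigma(K)\le Ct^{-2}\int_{P_{2t}}u'$. We have $d_K\le t$ on $P_t$, and $|P_{2t}|\le2^m|P_t|$ by convexity. So the bound for $\kappa$ improves to
\[
\kappa\le Ct\,\sigma(K)\le C|P_t|\,(M_{2t}/t+t).
\]
On the other hand, by Lemma \ref{lem:stab} and the assumption,
\[
\int_Ku-C\kappa\le\int_Ku'\le E(K,V)\,(|K|-|P_t|),
\]
that is, $E(K,V)|P_t|\le C\kappa$. It follows that $M_t\ge ct$ for all small $t$.

Now let $x\in K$ with $t=d_K(x)$ small. The convex open set $\{u>u(x)\}$ lies in a half-space $\{z:z\cdot\nu<x\cdot\nu\}$. For this $\nu$ it does not meet $P_t$. Hence $u(x)\ge M_t\ge c\,d_K(x)$.

Suppose that $K$ has two supporting hyperplanes at $x_0\in\de K$. Then $K$ lies in a wedge $\{|\vartheta|<\alpha\}$ with $\alpha<\pi/2$, where $(r,\vartheta)$ are polar coordinates around an edge through $x_0$. Choose $\gamma\in(1,2)$ with $\gamma\alpha<\pi/2$. For large $A$, the function $Ar^\gamma\cos\gamma\vartheta-\lambda r^2/4$ is nonnegative on $\overline K$, and its Laplacian is $-\lambda\le\Delta u$. So it dominates $u$, and $u(x)\le A|x-x_0|^\gamma$. This contradicts $u\ge c\,d_K$ on a segment joining $x_0$ to an interior point. The supporting hyperplane is thus unique at every boundary point, which means that $\de K$ is of class $C^1$.
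\end{proof}

\subsection{Thin sets that are more efficient than their limit}

\begin{prop}\label{prop:gain}
Assume that $u\ge c\,d_K$ in $K$, and let $\omega\in\CC_k$, $k\ge1$. Then there are $c_0>0$ and, for small $\eps>0$, sets $\Omega_\eps\in\CC_{m+k}$ such that $D_{\Omega_\eps}/R_{\Omega_\eps}\to\infty$ as $\eps\to0$ and
\[
E(\Omega_\eps)\ge E(\omega)\,E(K,V)+c_0\,\eps .
\]
\end{prop}

\begin{proof}
We may assume that $0\in\omega$ and $\lambda_1(\omega)=1$. Let $\varphi>0$ be the first eigenfunction of $\omega$ with $\|\varphi\|_2=1$, and let $\gamma=\lambda_2(\omega)-1>0$. A parameter $\tau\in(0,1/4)$ will be fixed at the end. The constants $c,C$ do not depend on $\tau$ or $\eps$. The symbol $o(\eps)$ refers to $\eps\to0$ with $\tau$ fixed.

\textbf{Step 1: the construction.} We first observe that
\begin{equation}\label{eq:V}
\int_KVd_K<\infty,\qquad V\le Cd_K^{-2}.
\end{equation}
Indeed, $\Delta u+\lambda u$ is a nonnegative measure in $\R^m$ of mass $\lambda\int u$, and it equals $Vu\ge cVd_K$ in $K$. This gives the first bound. Testing the equation with a cutoff in $B_r(x)$, where $r=d_K(x)$, shows that the mean of $V$ on $B_{r/2}(x)$ is at most $Cr^{-2}$. By convexity, $V(x)$ does not exceed this mean.

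Define
\[
K_\eps=\{x\in K:\eps^2V(x)<\tau\},\qquad q=\frac{\eps^2V}2+\Big(\tau-\frac{d_K}\eps\Big)_+,\qquad s=1-q .
\]
The function $q$ is convex and $0\le q\le2\tau$ in $K_\eps$. Hence
\[
\Omega_\eps=\{(x,y):x\in K_\eps,\ y\in\eps s(x)\,\omega\}
\]
is convex, and it collapses as $\eps\to0$. The first term of $q$ reproduces the potential. The second one trims the edge of the cylinder $K\times\eps\omega$.

For every $\eta>0$,
\[
|K\setminus K_\eps|\le|\{d_K<\eta\eps\}|+\frac\eps{\tau\eta}\int_{K\setminus K_\eps}Vd_K\le C\eta\eps+o(\eps),
\]
so $|K\setminus K_\eps|=o(\eps)$. Since $|\{d_K<t\}|\ge ct$ for small $t$, we obtain
\begin{equation}\label{eq:Q}
Q:=\int_{K_\eps}q\,dx\ge c\,\tau^2\eps\qquad\text{for small }\eps .
\end{equation}
Also $Q\to0$, by dominated convergence.

We now divide $y$ by $\eps$. The set becomes $\widetilde\Omega=\{x\in K_\eps,\ y\in s(x)\omega\}$, and
\begin{equation}\label{eq:vol}
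|\widetilde\Omega|=|\omega|\int_{K_\eps}s^k\le|\omega|\,(|K|-Q).
\end{equation}
The eigenfunction of $\Omega_\eps$ becomes the first Dirichlet eigenfunction $U>0$ of
\[
-\Delta_xU-\eps^{-2}(\Delta_y+1)U=\mu U\quad\text{in }\widetilde\Omega .
\]
It is Lipschitz, because $\Omega_\eps$ is convex. We put $\rho(x)=\|U(x,\cdot)\|_2$ and normalize $U$ by $\max\rho=1$. Finally we set $\delta=\mu-\lambda$ and $\varphi_x(y)=s(x)^{-k/2}\varphi(y/s(x))$.

\textbf{Step 2: the eigenvalue.} We claim that
\begin{equation}\label{eq:delta}
\delta\le C\tau Q+o(\eps).
\end{equation}
Let $u_\eps>0$ be the first eigenfunction of $(K_\eps,V)$ with $\|u_\eps\|_2=1$. Its eigenvalue is $\lambda+o(\eps)$ by Lemma \ref{lem:cut}, and $u_\eps\le Cd_{K_\eps}\le Cd_K$ by \eqref{eq:barrier}. We use the trial function $u_\eps(x)\varphi_x(y)$, as is customary for thin domains (see e.g.\ \cite{FS}). Since $\int\varphi_x\nabla_x\varphi_x\,dy=0$ and $\int|\nabla_x\varphi_x|^2dy\le C|\nabla q|^2$,
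\[
\mu\le\int_{K_\eps}|\nabla u_\eps|^2+\eps^{-2}(s^{-2}-1)u_\eps^2+C|\nabla q|^2u_\eps^2 .
\]
Using $s^{-2}-1\le2q+Cq^2$, we get
\[
\delta\le o(\eps)+C\int_{K_\eps}\Big[\eps^2V^2d_K^2+\Big(\tau-\frac{d_K}\eps\Big)_+\frac{d_K^2}{\eps^2}+|\nabla q|^2d_{K_\eps}^2\Big]dx .
\]
On $K_\eps$ the function $\eps Vd_K=(\eps^2V)^{1/2}(Vd_K^2)^{1/2}$ is uniformly bounded, and it tends to zero pointwise. By \eqref{eq:V} and dominated convergence, the first term contributes $o(\eps)$. The second term is at most $\tau^2q$. Finally, $q$ is nonnegative and subharmonic, so Caccioppoli's inequality with the cutoff $d_{K_\eps}$ gives
\[
\int_{K_\eps}|\nabla q|^2d_{K_\eps}^2\le4\int_{K_\eps}q^2\le8\tau Q .
\]
This proves \eqref{eq:delta}.

\textbf{Step 3: the integral of $U$.} For $x\in K_\eps$ let $f(x)=\int U\varphi_x\,dy\in[0,\rho(x)]$. Then $\int(U-\rho\varphi_x)^2dy=2\rho(\rho-f)\le2(\rho^2-f^2)$. We also have $s^{-2}-1\ge2q\ge\eps^2V$. The spectral gap of the section $s(x)\omega$ therefore gives
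\begin{equation}\label{eq:section}
\eps^{-2}\int\big(|\nabla_yU|^2-U^2\big)\,dy\ge V\rho^2+\frac\gamma{2\eps^2}\int(U-\rho\varphi_x)^2dy .
\end{equation}
Moreover $|\nabla\rho|^2\le\int|\nabla_xU|^2dy$ and $\rho\in H_0^1(K_\eps)\subset\mathcal Q$. Hence
\[
\mu\int\rho^2\ge\lambda\int\rho^2+\frac\gamma{2\eps^2}\|U-\rho\varphi_x\|_{L^2(\widetilde\Omega)}^2 .
\]
Thus $\delta\ge0$. By \eqref{eq:delta}, $\delta\to0$ and $\|U-\rho\varphi_x\|_{L^2(\widetilde\Omega)}=o(\eps)$.

Let $0\le\psi\in C_c^\infty(K)$ and $\rho_\eta=(\rho^2+\eta)^{1/2}$. We test the equation for $U$ with $\psi U/\rho_\eta$. The derivatives in $x$ contribute
\[
\int_K\nabla\psi\cdot\nabla\rho_\eta+\frac\psi{\rho_\eta}\Big(\int|\nabla_xU|^2dy-|\nabla\rho_\eta|^2\Big)dx\ge\int_K\nabla\psi\cdot\nabla\rho_\eta\,dx .
\]
Using \eqref{eq:section} and letting $\eta\to0$, we find $-\Delta\rho+V\rho\le\mu\rho$ in $K$. So Lemma \ref{lem:stab} applies to $\rho$. Since $u\ge c\,d_K$, we have $\int d_K\,d\sigma\le C\int u\,d\sigma\le C\delta$. Therefore
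\[
\int_K\rho\ge\int_Ku-C\delta,\qquad\rho\le Cd_K .
\]
Now $\int\varphi_x\,dy=s^{k/2}\int_\omega\varphi\ge(1-Cq)\int_\omega\varphi$, and $\int_Kq\,d_K\le C\eps^2$ by \eqref{eq:V}. We conclude that
\begin{equation}\label{eq:int}
\int_{\widetilde\Omega}U\ge\Big(\int_Ku-C\delta\Big)\int_\omega\varphi-o(\eps).
\end{equation}

\textbf{Step 4: the maximum of $U$.} Let $\Delta_\omega$ be the Dirichlet Laplacian of $\omega$. For $T\ge1$,
\[
\|e^{T(\Delta_\omega+1)}\|_{L^2\to L^\infty}\le\max\varphi+Ce^{-\gamma T}.
\]
Since $\widetilde\Omega\subset\R^m\times\omega$, the domain monotonicity of heat kernels gives
\[
U\le e^{t\mu}\big(e^{t\Delta_x}\otimes e^{t\eps^{-2}(\Delta_\omega+1)}\big)U .
\]
We take $t=\eps^{3/2}$ and recall that $\rho\le1$. This yields
\begin{equation}\label{eq:sup}
\max U\le\max\varphi+o(\eps).
\end{equation}

\textbf{Step 5: conclusion.} Put $e=E(K,V)$. By \eqref{eq:vol}, \eqref{eq:delta}, \eqref{eq:int} and \eqref{eq:sup},
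\[
\frac{E(\Omega_\eps)}{E(\omega)}\ge\frac{e|K|-C\tau Q-o(\eps)}{|K|-Q}=e+\frac{(e-C\tau)Q-o(\eps)}{|K|-Q}.
\]
We fix $\tau$ so that $C\tau\le e/2$. The statement then follows from \eqref{eq:Q}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:limit} and \ref{thm:max}]
Inequality \eqref{eq:limit} was proved at the end of Section \ref{sec:collapse}. For the other assertions we argue by induction. Let $N\ge2$, and assume that $E_k$ is attained for every $k<N$. This is trivial for $k=1$.

Choose $k$ such that $E_N^\infty=E_kS_{N-k}$. Let $\omega$ attain $E_k$, and let $(K,V)$ attain $S_{N-k}$; such a pair exists by Section \ref{sec:collapse}. By Proposition \ref{prop:hopf}, its ground state satisfies $u\ge c\,d_K$. Proposition \ref{prop:gain} then gives collapsing sets $\Omega_\eps\in\CC_N$ with
\[
E_N\ge E(\Omega_\eps)\ge E_N^\infty+c_0\eps .
\]
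Hence $E_N>E_N^\infty$, and equality holds in \eqref{eq:limit} along $\Omega_\eps$.

By \eqref{eq:limit}, $D_{\Omega_n}/R_{\Omega_n}$ is now bounded along every maximizing sequence. For such a sequence, Proposition \ref{prop:collapse} holds with $s=1$ and with $W_1$ constant. It provides $\Omega^*=L_1\in\CC_N$ with $E(\Omega^*)\ge E_N$, which completes the induction. The properties of the maximizers follow from Proposition \ref{prop:hopf} with $V=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

Since $\de\Omega$ need not be smooth, we do not use shape derivatives. We bound the contribution of a boundary layer ray by ray, and then expand the eigenfunction in spherical harmonics on an interior sphere. An expansion on an interior sphere, with the same normalization, is used by Squassina \cite{Sq} for the concavity exponent of the eigenfunction.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
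We normalize $\Omega$ so that $\lambda_1(\Omega)=1$ and $u(0)=\max u=1$. Let $\phi(r)$ be the radial solution of $\Delta\phi+\phi=0$ with $\phi(0)=1$, and let $j$ be its first zero. Then $e:=E(B_1)=-N\phi'(j)/j$. Since $-\phi'(r)<r/N$ on $(0,j]$, an integration gives
\begin{equation}\label{eq:j}
j^2>2N .
\end{equation}
The set $\Omega$ lies between concentric balls of radii $R_\Omega$ and $D_\Omega-R_\Omega$. So, as $D_\Omega/R_\Omega\to2$, we have $\Omega\to B_j$ in the Hausdorff distance and $u\to\phi$ in $C^1_{\rm loc}(B_j)$. The symbol $o(1)$ refers to this limit.

\textbf{Step 1: the boundary layer.} Let $\psi$ solve
\[
\psi''+\frac{N-1}r\psi'+\psi=-1,\qquad\psi(j)=0,\qquad\psi'(j)=-\frac Nj ,
\]
and set
\[
a=\phi'\psi',\qquad b=e-\phi-\phi\psi-a,\qquad A(r)=-\frac2N\int_r^ja(t)\,t^{N-1}dt .
\]
The two differential equations give $a(j)=e$, $b(j)=0$ and $b'=2(N-1)a/r$.

Let $\eta>0$ be small, so that in particular $a\ge e/2$ on $[j-2\eta,j]$, and let $r_0=j-\eta$. The constants $C$ below do not depend on $\eta$. If $\Omega$ is close enough to $B_j$, then $\overline{B_{r_0}}\subset\Omega\subset B_{j+\eta}$, and on $\Omega\setminus B_{r_0}$ the function $s=\phi^{-1}(u)$ takes values in $[j-2\eta,j]$. It is Lipschitz, equals $j$ on $\de\Omega$, and is nondecreasing along rays because $u$ is log-concave. Testing the equation for $u$ with $\psi(s)$ in $\Omega\setminus B_{r_0}$, we obtain
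\begin{equation}\label{eq:calib}
\int_{\Omega\setminus B_{r_0}}(e-u)=\int_{\Omega\setminus B_{r_0}}\big[a(s)(|\nabla s|^2+1)+b(s)\big]+\int_{\de B_{r_0}}\psi(s)\,u_r .
\end{equation}

Fix a ray and put $\zeta=s-r$. Then $|\nabla s|^2+1\ge\zeta_r^2+2s_r$, and
\[
\big(2a(s)s_r+b(s)\big)r^{N-1}=\frac d{dr}\Big[\frac{b(s)r^N}N+A(s)\Big]-2a(s)\,s_r\,\Xi(r,s),
\]
where
\[
\Xi(r,s)=\frac{(N-1)r^N}{Ns}+\frac{s^{N-1}}N-r^{N-1}=O(\zeta^2).
\]
The part of the ray in $\Omega\setminus B_{r_0}$ has length at most $2\eta$. On it $s_r\ge0$, $\int s_r\,dr\le2\eta$, and $\sup\zeta^2\le2\zeta(r_0)^2+4\eta\int\zeta_r^2\,dr$. Therefore
\[
\int2a(s)\,s_r\,|\Xi|\,dr\le C\eta\,\zeta(r_0)^2+C\eta^2\int\zeta_r^2\,dr .
\]
For small $\eta$ the last term is absorbed by $\int a(s)\zeta_r^2r^{N-1}dr$.

Let $G(s)=r_0^{1-N}\big(b(s)r_0^N/N+A(s)\big)$ and $z=u-\phi$. On $\de B_{r_0}$ we have $|\zeta|\le C|z|$. Integrating over the rays in \eqref{eq:calib}, we get
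\begin{equation}\label{eq:sphere}
(e-E(\Omega))|\Omega|\ge\int_{B_{r_0}}(e-u)+\int_{\de B_{r_0}}\big[\psi(s)u_r-G(s)-C\eta z^2\big].
\end{equation}
For $\Omega=B_j$ we have $s=r$ and every step is an equality. In that case the right-hand side of \eqref{eq:sphere} is zero.

\textbf{Step 2: the interior sphere.} On $\de B_{r_0}$ we have $z=\phi(s)-\phi(r_0)$ and $u_r=\phi'(r_0)+z_r$. Also $G'(s)=2a(s)+O(z^2)$, so $dG/dz=2\psi'(s)+O(z^2)$. A Taylor expansion in $z$ gives
\[
\psi(s)u_r-G(s)=\psi\phi'-G(r_0)-\psi'z+\psi z_r+\frac{\psi'}{\phi'}\Big[zz_r-\frac12\Big(\frac{\psi''}{\psi'}+\frac{\phi''}{\phi'}\Big)z^2\Big]+o(1)z^2,
\]
where $\phi$, $\psi$ and their derivatives are evaluated at $r_0$.

The function $z$ solves $\Delta z+z=0$ near $\overline{B_{r_0}}$, with $z(0)=0$ and $\nabla z(0)=0$. Its expansion thus contains only spherical harmonics of degree $l\ge2$, with radial factors $\phi_l=r^{1-N/2}J_{l+N/2-1}(r)$, which are positive on $(0,j]$. Consequently all the terms of \eqref{eq:sphere} that are linear in $z$ have zero integral. The terms without $z$ add up to zero, as they do for the ball.

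The radial equations show that $r^{N-1}(\phi_l'\phi_2-\phi_l\phi_2')$ is nondecreasing on $(0,j]$ for $l\ge2$, and it vanishes at $r=0$. So $\phi_l'/\phi_l\ge\phi_2'/\phi_2$, and $\int_{\de B_{r_0}}zz_r\ge(\phi_2'/\phi_2)(r_0)\int_{\de B_{r_0}}z^2$. Since $\psi'/\phi'>0$, we arrive at
\begin{equation}\label{eq:final}
(e-E(\Omega))|\Omega|\ge\big(\Theta(r_0)-C\eta-o(1)\big)\int_{\de B_{r_0}}z^2,
\end{equation}
where
\[
\Theta=\frac{\psi'}{\phi'}\Big[\frac{\phi_2'}{\phi_2}-\frac12\Big(\frac{\psi''}{\psi'}+\frac{\phi''}{\phi'}\Big)\Big].
\]
The function $\phi_2$ is a multiple of $\phi''-\phi'/r=-\phi-N\phi'/r$. At $r=j$ we find
\[
\frac{\phi_2'}{\phi_2}=\frac jN-\frac Nj,\qquad\frac{\phi''}{\phi'}=-\frac{N-1}j,\qquad\frac{\psi''}{\psi'}=\frac jN-\frac{N-1}j .
\]
Hence, by \eqref{eq:j},
\[
\Theta(j)=\frac{\psi'(j)}{\phi'(j)}\cdot\frac{j^2-2N}{2Nj}>0 .
\]
We choose first $\eta$ and then $\delta_N$ so that the coefficient in \eqref{eq:final} is positive. This gives $E(\Omega)\le e$. If equality holds, then $z=0$ on $\de B_{r_0}$, and hence in $B_{r_0}$ because $\lambda_1(B_{r_0})>1$. By analyticity $u=\phi$ in $\Omega$, so $\Omega=B_j$.
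\end{proof}

\end{document}
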